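\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introq}[introthm]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Art}{\mathsf{Art}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
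\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}

\begin{document}

\title{Murphy's law for logarithmic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spaces of stable logarithmic maps to a fixed target satisfy Murphy's law in the category of logarithmic schemes. Let $(X|D)$ be any projective simple normal crossings pair of dimension at least four, in characteristic zero. If $D$ is singular, then every germ of a fine and saturated logarithmic scheme of finite type over $\Q$ appears, up to strict smooth morphisms, on a space of stable logarithmic maps to $(X|D)$. This fails if $D$ is smooth or if the genus is bounded.
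\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The space $\Log(X|D)$ of stable logarithmic maps \cite{GS,Chen,AC} is a logarithmic stack. Near a point it is described by a local ring $\cO$, a toric monoid $P$, and a homomorphism
\[ \alpha\colon P\to\cO. \]
There is a universality theorem for each of the first two. Vakil \cite{Vakil} proved that, up to smooth parameters, every local ring of finite type over $\Z$ occurs on a space of stable maps. Corrigan, Nabijou and Simms \cite{CNS} proved that every toric monoid occurs on a space of logarithmic maps to an Artin fan; they call $\Spec\kk[P]$ the virtual singularity. In both statements the target may depend on the singularity.

Neither theorem says anything about $\alpha$. Yet $\alpha$ is what connects the algebraic and tropical moduli problems. It cuts out the boundary of the moduli space, decides whether a map can be smoothed, and determines which tropical curves arise from its smoothings. We show that the whole triple $(\cO,P,\alpha)$ is arbitrary, and that this already happens for each single target of dimension at least four with singular boundary.

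\subsection{Universality} We work over an algebraically closed field $\kk$ of characteristic zero. Two pointed logarithmic stacks have the same \textbf{logarithmic singularity} if some pointed logarithmic scheme has a strict smooth morphism to both. A logarithmic stack $M$ satisfies \textbf{logarithmic Murphy's law} if, for every fine and saturated logarithmic scheme $Z$ of finite type over $\Q$ and every $z\in Z(\kk)$, some point of $M$ has the same logarithmic singularity as $(Z_\kk,z)$.

\begin{introthm}[Theorem~\ref{thm:main}, Proposition~\ref{prop:smooth}]\label{thm:A}
Let $(X|D)$ be a projective simple normal crossings pair with $\dim X\geqslant4$. Then $\Log(X|D)$ satisfies logarithmic Murphy's law if and only if $D$ is singular.
\end{introthm}

Here $\Log(X|D)$ is the union over all genera, curve classes and contact orders. The simplest example is $\PP^4$ with two hyperplanes. There is no positivity hypothesis: $X$ may contain no rational curves, and $D$ may be contractible. If the pair is defined over $\overline\Q$ then so is $\Log(X|D)$, and for singular $D$ the theorem gives the complete list of its logarithmic singularities.

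\begin{introcor}[Section~\ref{sec:consequences}]\label{cor:B}
Suppose that $\dim X\geqslant4$ and $D$ is singular.
\begin{enumerate}
\item Any singularity of finite type over $\Q$ and any toric singularity occur together, as the actual and the virtual singularity of one point of $\Log(X|D)$.
\item Every toric singularity is the actual singularity of $\Log(X|D)$ at a logarithmically smooth point.
\item Every hypersurface singularity over $\Q$ occurs as the boundary of $\Log(X|D)$ at a point where the underlying stack is smooth.
\item Let $P$ be a toric monoid and $Z\subseteq\Spec\Q[P]$ a closed subscheme through the origin. There is a stable logarithmic map to $(X|D)$, with tropical moduli cone $\Hom(P,\R_+)$, whose smoothings over $\kk[\![s]\!]$ tropicalise to exactly the valuation vectors of the arcs in $Z$ which are centred at the origin and meet the torus.
\end{enumerate}
\end{introcor}

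Retaining only the monoid, Theorem~\ref{thm:A} shows that tropical maps to $\R^2_+$ produce all toric monoids, so the answer to \cite[Question~C]{CNS} is positive. This is the elementary part of the argument (Sections~\ref{sec:sets} and~\ref{sec:arrangement}). Most of the work goes into controlling $\cO$ and $\alpha$ on a target which we cannot choose.

\subsection{Strategy} Let $P$ be the characteristic monoid of $Z$ at $z$. We first construct a line arrangement in $\R_+^2$, with three slopes, whose deformations are governed by $P$. It defines a degeneration over $\Spec\kk[P]$ of any variety with two transverse divisors. The resulting degeneration $V$ of $\PP^3$ has the key property that infinitesimal isomorphisms between its fibres, as ordinary schemes, come from logarithmic ones (Proposition~\ref{prop:remember}). This turns $\alpha$ into projective geometry, on which equations can be imposed by incidence conditions.

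The variety $X$ need not contain a $\PP^3$, so we place $V$ in the exceptional divisor of an auxiliary blowup. We then encode the incidence conditions successively in a subscheme, a vector bundle, a surface and a curve. Each step changes the deformation functor only by smooth parameters \emph{over $\Spec\kk[P]$}, and so preserves $\alpha$. The hypothesis $\dim X\geqslant4$ is needed to make the surface unramified over the target.

\subsection{Boundedness} The necessity of a singular boundary follows from \cite[Theorem~D]{CNS}. We also show that, for a fixed target, the genus cannot be bounded (Proposition~\ref{prop:genus}). We do not know whether the bound on the dimension is optimal, and we do not treat positive or mixed characteristic.

\begin{introq} Is there a pair of dimension two or three for which $\Log(X|D)$ satisfies logarithmic Murphy's law?
\end{introq}

\noindent The case of a trivial logarithmic structure is close to Vakil's question about curves in $\PP^3$ \cite[Section~2]{Vakil}.

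\subsection{Context} The method of linking deformation problems by smooth morphisms, starting from incidence schemes, is Vakil's. The incidence schemes come from von Staudt's constructions, as in Mn\"ev's theorem \cite{Mnev,LV}. The passage from a surface to an ample curve on it goes back to Fantechi and Pardini \cite{FP}, and deformations of syzygy bundles are compared with those of the original bundle in \cite{FM}. Expansions along polyhedral subdivisions are standard \cite{NS,Ran}, and the equations in Lemma~\ref{lem:cycles} are those of McMullen's type cone \cite{McM}. Katz and Payne \cite{KP} prove Murphy's law for realisation spaces of tropical fans. That result concerns the scheme of lifts of one tropical object, whereas Corollary~\ref{cor:B}(4) concerns the set of tropical objects which lift.

\subsection*{Notation} Logarithmic structures are fine and saturated, and toric monoids are sharp. We write $\cA=[\A^1/\Gm]$ and $\R_+=\R_{\geqslant0}$. The variety $X$ is smooth, connected and projective of dimension $d$, and $D$ has components $D_1,\dots,D_r$. A hat denotes completion at a base point.

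\section{Preliminaries}

\noindent We recall what is needed about logarithmic maps and reduce Theorem~\ref{thm:A} to a statement about deformation functors.

\subsection{Logarithmic maps}\label{sec:logmaps} The stack $\Log(X|D)$ is Deligne--Mumford and locally of finite type. With its basic logarithmic structure, it represents stable logarithmic maps over logarithmic schemes \cite{GS,AC}. A map has a tropical type $\tau$, which includes the dual graph and a slope $m_{\vec e}\in\Z^r$ for each oriented edge. The characteristic monoid at the corresponding point is the \textbf{tropical monoid} $P_\tau$. It has a generator $\ell_e$ for each edge, and a generator $\mathsf f(v)_i$ whenever the component $v$ maps into $D_i$; otherwise we put $\mathsf f(v)_i=0$. The relations are
\begin{equation}\label{eq:continuity}
\mathsf f(v')-\mathsf f(v)=\ell_e\,m_{\vec e}\qquad\text{for $\vec e$ from $v$ to $v'$.}
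\end{equation}
More precisely, $P_\tau$ is the saturation of the monoid spanned by the generators in the torsion-free part of the group so presented \cite[Construction~1.16]{GS}.

\subsection{Deformation functors} Fix a toric monoid $P$ and put
\[ B=\Spec\kk[P],\qquad \TT=\Hom(P^\gp,\Gm). \]
We write $t^p$ for the monomial of $p\in P$, and use a subscript $0$ for fibres over the origin of $B$. Let $\Art$ be the category of Artinian local $\kk$-algebras $A$ with residue field $\kk$, equipped with a point $t\in\widehat B(A)$. We give $\Spec A$ the logarithmic structure pulled back from $B$. Throughout, $A'\to A$ is a small extension in $\Art$ with kernel $J$.

All our deformation functors are defined on $\Art$. They are either prorepresentable or parametrise flat deformations of projective schemes, morphisms and coherent sheaves, so they have hulls \cite{Sch}. We write $F\sim G$ if $F$ and $G$ are connected by a chain of smooth morphisms, in either direction. We often use the following standard criterion: if $F$ is smooth and $F\to G$ is surjective on tangent spaces, then $F\to G$ is smooth. The same holds relative to a third functor.

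Let $M$ be a logarithmic Deligne--Mumford stack, locally of finite type, with a strict morphism $(\Spec\kk,P)\to M$. Let $\Def(M)$ be the functor of extensions of this morphism to $\Spec A$.

\begin{lemma}\label{lem:formal}
If $\Def(M)\sim\Def(M')$, then $M$ and $M'$ have the same logarithmic singularity at the given points.
\end{lemma}

\begin{proof}
Let $M^+$ be the fibre product of $M$ and $B$ over Olsson's stack of logarithmic structures. The morphism from $B$ to that stack is smooth and representable \cite{Ols03}. So $M^+\to M$ is strict and smooth, $M^+\to B$ is strict, and $\widehat\cO_{M^+}$ prorepresents $\Def(M)$. A smooth morphism of functors makes one hull a power series ring over the other. Hence, after multiplying $M^+$ and $M'^+$ by affine spaces, their complete local rings are isomorphic over $\kk[P]$. By \cite[Corollary~2.6]{Artin} they have a common \'etale neighbourhood over $B$. We give it the logarithmic structure pulled back from $B$.
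\end{proof}

Let $(Z,z)$ be as in the introduction, with characteristic monoid $P$ at $z$. After passing to an \'etale neighbourhood with a chart, we have a strict closed embedding
\[ Z\subseteq B\times\A^\mu \]
defined over $\Q$, with $z$ above the origin. A logarithmic morphism from $\Spec A$ includes a homomorphism $P\to P\oplus A^\times$, and therefore
\begin{equation}\label{eq:defZ}
\Def(Z)(A)=\{(u,a): u\in\widehat\TT(A),\ (u\cdot t,a)\in\widehat Z(A)\}.
\end{equation}
We fix $P$ and this embedding until the end of Section~\ref{sec:universality}.

\subsection{Line bundles} The next lemma allows $H^1(X,\cO_X)$ to be non-zero.

\begin{lemma}\label{lem:pic}
Let $Y\to X$ be a morphism of projective schemes such that $H^1(X,\cO_X)\to H^1(Y,\cO_Y)$ is surjective, and let $Y_{A'}\to X$ be a flat deformation. If a line bundle on $Y$ has some deformation to $Y_{A'}$, then each of its deformations to $Y_A$ lifts to $Y_{A'}$.
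\end{lemma}

\begin{proof}
We may assume that the bundle is trivial. Using the exponential, a deformation is given by a class in $H^1(Y,\cO_{Y_A}\otimes_A\mathfrak m_A)$. For every finite $A$-module $K$ the map $H^1(X,\cO_X)\otimes K\to H^1(Y,\cO_{Y_A}\otimes_AK)$ is surjective, by induction on the length. So the class comes from $H^1(X,\cO_X)\otimes\mathfrak m_A$, where it can be lifted.
\end{proof}

\section{Expansions}

\noindent In Sections~\ref{sec:sets} and~\ref{sec:arrangement} we encode $P$ in a line arrangement. Section~\ref{sec:expansions} describes the associated degenerations, and Section~\ref{sec:remember} uses one of them to express $\Def(Z)$ without logarithmic structures.

\subsection{Additive sets}\label{sec:sets} A function $f$ from a subset of $P$ to an abelian group is \textbf{additive} if $f(a)+f(b)=f(a+b)$ whenever all three terms are defined.

\begin{lemma}\label{lem:set}
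There is a finite set $\Theta\subseteq P$, containing $0$, with the following properties.
\begin{enumerate}
\item For all $a,b,c\in\Theta$ we have $a+b-c\in P\cup(-P)$. In particular $\Theta$ is totally ordered.
\item Each irreducible element of $P$ is the difference of two consecutive elements of $\Theta$.
\item Each additive function on $\Theta$ extends to a homomorphism on $P^\gp$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P=0$ take $\Theta=\{0\}$. Otherwise choose a finite presentation of $P$, and let $h$ be the sum of all generators and of both sides of all relations. The finite set $I=\{p\in P:h-p\in P\}$ contains these elements and is closed under taking summands. Hence every additive function on $I$ extends to $P^\gp$.

Choose a homomorphism $\lambda\colon P^\gp\to2\Z$ which is positive on $P\setminus0$ and non-zero on $(I+I-I)\setminus0$, and an integer $K>2\lambda(h)+1$. Put
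\[ \Theta=\{\lambda(p)h+\epsilon p: p\in I,\ \epsilon\in\{0,1\}\}\ \cup\ \{h\}\ \cup\ \{jh:K\leqslant j\leqslant2K\}. \]
Each $a\in\Theta$ is thus written as $N_ah+a'$ with $a'\in I$. Here $(N_a,a')$ is $(\lambda(p_a),\epsilon_ap_a)$, $(1,0)$ or $(j,0)$, and in the first case we call $a$ small.

(1) Put $n=N_a+N_b-N_c$, so that $a+b-c=nh+a'+b'-c'$. This lies in $P$ if $n\geqslant1$ and in $-P$ if $n\leqslant-2$. Suppose $n=-1$. The element lies in $-P$ unless $a'$ and $b'$ are both non-zero. But then $a$ and $b$ are small, and $N_c$ is odd with $1<N_c<K$, which is impossible. Suppose $n=0$. The claim is clear unless $c'\ne0$ and, say, $a'\neq0$. Then $N_b=N_c-N_a$ is even and less than $K$, so all three elements are small. The choice of $\lambda$ gives $p_c=p_a+p_b$, and so $a+b-c=(\epsilon_b-1)p_b\in-P$.

(2) If $p$ is irreducible then $\lambda(p)h$ and $\lambda(p)h+p$ are consecutive.

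(3) Let $f$ be additive and put $\eta=f(h)$. Adding $h$ repeatedly gives $f(2Kh)=f(Kh)+K\eta$, while also $f(2Kh)=2f(Kh)$. So $f(jh)=j\eta$ for $K\leqslant j\leqslant2K$. Adding $Kh$ to $\lambda(p)h$ then gives $f(\lambda(p)h)=\lambda(p)\eta$. The function
\[ g(p)=f(\lambda(p)h+p)-\lambda(p)\eta \]
is additive on $I$, so extends to $P^\gp$. Additivity for the pair $\lambda(h)h,\ h$ gives $g(h)=\eta$. Hence $g=f$ on $\Theta$.
\end{proof}

\subsection{The arrangement}\label{sec:arrangement} Let $\sigma=\Hom(P,\R_+)$. For $u$ in the interior of $\sigma$, cut $\R_+^2$ into cells by the lines
\begin{equation}\label{eq:lines}
\sx=u(s),\qquad \sy=u(s),\qquad \sx+\sy=u(s)\qquad(s\in\Theta).
\end{equation}
By Lemma~\ref{lem:set}(1), the relative position of any two or three lines is independent of $u$. The same therefore holds for the cell complex. Its vertices are obtained by evaluating $u$ on elements $v\in P^2$, which we use as labels.

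Let $\Gamma$ be the connected graph of vertices and bounded edges. For an edge $\vec e$ from $v$ to $v'$ we have
\[ v'-v=\ell_e\,m_{\vec e},\qquad \ell_e\in P\setminus0,\qquad \pm m_{\vec e}\in\{(1,0),(0,1),(1,-1)\}. \]
By Lemma~\ref{lem:set}(2), each irreducible element of $P$ is the length $\ell_e$ of an edge on the $\sx$-axis.

\begin{lemma}\label{lem:cycles}
Let $R$ be an abelian group. Suppose that elements $\gamma_e\in R$ satisfy $\sum\gamma_em_{\vec e}=0$ around every bounded two-dimensional cell. Then there is a unique $\nu\in\Hom(P^\gp,R)$ with $\gamma_e=\nu(\ell_e)$ for all $e$.
\end{lemma}

\begin{proof}
The boundaries of these cells generate the cycles of $\Gamma$. So there is a function $F=(F_1,F_2)$ from the vertices to $R^2$, vanishing at the origin, which changes by $\gamma_em_{\vec e}$ along $\vec e$. The functions $F_1$, $F_2$ and $F_1+F_2$ are constant along the three kinds of line in \eqref{eq:lines}, respectively. The vertices $(s,0)$ and $(0,s)$ show that the three constants attached to $s$ have a common value $f(s)$. If $a+b=c$ in $\Theta$, the vertex $(a,b)$ gives $f(a)+f(b)=f(c)$. Hence $f$ extends to a homomorphism $\nu$. Every vertex lies on lines of two kinds, so $F(v)=\nu(v)$ and $\gamma_e=\nu(\ell_e)$. Uniqueness holds because the $\ell_e$ generate $P$.
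\end{proof}

\subsection{Degenerations}\label{sec:expansions} The equations \eqref{eq:lines} subdivide $\sigma\times\R_+^2$ into a fan $\Sigma$. Its toric variety $\A^2[\Sigma]$ is the normalised blowup of $B\times\A^2$ in the product of the ideals
\begin{equation}\label{eq:ideals}
(x,t^s),\qquad(y,t^s),\qquad(xy,t^s)\qquad(s\in\Theta).
\end{equation}
The $\Gm^2$-orbits in the central fibre correspond to the cells. The stabiliser of an orbit is the subtorus spanned by the directions in the cell. The charts of a vertex, an unbounded edge and a bounded edge $e$ are, respectively,
\begin{equation}\label{eq:charts}
B\times\Gm^2,\qquad B\times\A^1\times\Gm,\qquad\{z_+z_-=t^{\ell_e}\}\times\Gm.
\end{equation}

\begin{lemma}\label{lem:flat}
The morphism $\A^2[\Sigma]\to B$ is flat. Its central fibre is reduced and Cohen--Macaulay, with normal irreducible components.
\end{lemma}

\begin{proof}
The monoid of the chart of a cell $c$ consists of the $(p,m)\in P^\gp\oplus\Z^2$ such that $m$ is bounded below on $c$ and $p+\langle m,v\rangle\in P$ for all vertices $v$ of $c$. The normal fan of $c$ is independent of $u$. So one vertex $v_m$ minimises $m$ for all $u$, and it suffices to impose the condition at $v_m$. The coordinate ring is therefore free over $\kk[P]$ on the monomials $\chi_m$ of $(-\langle m,v_m\rangle,m)$. On the central fibre, $\chi_m\chi_{m'}$ equals $\chi_{m+m'}$ if $m$ and $m'$ lie in a common cone of the normal fan, and is zero otherwise. This fibre is thus a reduced union of normal toric surfaces. It is Cohen--Macaulay because the total space is Cohen--Macaulay and flat over $B$.
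\end{proof}

\begin{definition}
Put $\cE=[\A^2[\Sigma]/\Gm^2]$. A smooth variety $X'$ with two transverse smooth divisors has a smooth morphism to $\cA^2$. Its \textbf{expansion} is $X'[\Sigma]=X'\times_{\cA^2}\cE$.
\end{definition}

The expansion is smooth over $\cE$, so Lemma~\ref{lem:flat} applies to it. The morphism $\pi\colon X'[\Sigma]\to X'\times B$ is projective and satisfies $R\pi_*\cO=\cO$, as does any proper birational toric morphism. By flatness over $B$ the same holds on central fibres.

\subsection{Recovering the chart}\label{sec:remember} Give $\PP^3$ coordinates $x,y,z_1,z_2$, and let $V\to B$ be its expansion along the planes $x=0$ and $y=0$. It is defined over $\Q$. For $b\in\widehat B(A)$ let $V_b$ be the pullback to $A$. Define
\[ \Iso_Z(A)=\{(b,a,\iota):(b,a)\in\widehat Z(A),\ \iota\colon V_t\xrightarrow{\ \sim\ }V_b\}, \]
where $\iota$ is an isomorphism of $A$-schemes which is the identity on $V_0$. It is not required to respect any logarithmic structure or divisor.

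\begin{proposition}\label{prop:remember}
We have $\Iso_Z\sim\Def(Z)$.
\end{proposition}

\begin{proof}
Let $s_*$ be the largest element of $\Theta$. Let $\HH\to B$ be the smooth scheme parametrising invertible substitutions
\[ x\mapsto c_1x+t^{s_*}l_1(y,z_1,z_2),\qquad y\mapsto c_2y+t^{s_*}l_2(x,z_1,z_2),\qquad z_i\mapsto l_i'(x,y,z_1,z_2). \]
Its coordinates are the units $c_i$ and the coefficients of the linear forms $l_i,l_i'$. These substitutions preserve the ideals \eqref{eq:ideals}, so they lift to a family of automorphisms of $V$. An element $u\in\TT$ gives an isomorphism $V_t\to V_{u\cdot t}$. We obtain a morphism
\begin{equation}\label{eq:toIso}
\widehat\TT\times\widehat\HH\to\Iso_B=\{(b,\iota)\}
\end{equation}
with $b=u\cdot t$. It suffices to prove that it is smooth. Indeed, by \eqref{eq:defZ} its base change to $\Iso_Z$ is then a smooth morphism $\Def(Z)\times\widehat\HH\to\Iso_Z$.

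The source of \eqref{eq:toIso} is smooth, so we need only prove surjectivity on tangent spaces. Take $A=\kk[\varepsilon]$ and $t=0$. If $V_b$ is a trivial deformation, then \eqref{eq:charts} shows that every $t^{\ell_e}$ vanishes at $b$. The $\ell_e$ generate $P$, so $b=0$. It remains to show that each vector field $\theta$ on $V_0$ comes from $\TT\times\HH$.

\emph{The horizontal divisors.} Let $V^x\subseteq V$ be the strict transform of $\{x=0\}$. Near $V^x$ the section $x/t^{s_*}$ of $\pi^*\cO(1)$ is an equation for it. So $V^x$ is a relative Cartier divisor with normal bundle $\pi^*\cO(1)$. It is a toric modification of $\PP^2\times B$, so the normal bundle of $V^x_0$ has space of sections $\langle y,z_1,z_2\rangle$. The vector field given by $l_1$ has normal component $l_1$ along $V_0^x$, and is tangent to the analogous divisor $V_0^y$. Subtracting such fields for $l_1$ and $l_2$, we may assume that $\theta$ is tangent to both.

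\emph{The double loci.} Write $V_v$ and $V_e$ for the closed strata of $V_0$ indexed by vertices and edges of $\Gamma$. They are proper and integral. Put $\cT=T_{\PP^3}(-\log\{xy=0\})$. Away from codimension two, $V_0$ has only the local forms \eqref{eq:charts}. There $\pi^*\cT|_{V_v}$ is the bundle of vector fields on $V_v$ tangent to the double loci and the horizontal divisors. So $\theta$ restricts to a section $\theta_v$ of this bundle, which extends to all of $V_v$ by normality.

Identify $(m_1,m_2)\in\Z^2$ with the section $m_1x\partial_x+m_2y\partial_y$ of $\cT$, and let $\vec e$ run from $v$ to $v'$. The stratum $V_e$ lies over $x=0$ if the first entry of $m_{\vec e}$ is non-zero, and over $y=0$ if the second is. Thus $m_{\vec e}$ vanishes nowhere on $V_e$. Generically it spans the kernel of $\pi^*\cT|_{V_e}\to T_{V_e}$. Since $\theta_v$ and $\theta_{v'}$ induce the same vector field on $V_e$, we get
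\[ (\theta_{v'}-\theta_v)|_{V_e}=\gamma_e\,m_{\vec e} \]
for a regular function $\gamma_e$, which must be constant.

The stratum of a bounded two-dimensional cell lies over $x=y=0$, where $x\partial_x$ and $y\partial_y$ are independent. Restricting to it gives $\sum\gamma_em_{\vec e}=0$ around the cell. By Lemma~\ref{lem:cycles} we have $\gamma_e=\nu(\ell_e)$ for some $\nu\in\Hom(P^\gp,\kk)=\operatorname{Lie}\TT$. On $V_v$ the coordinates $x,y$ are replaced by $x/t^{v_1},y/t^{v_2}$, so the vector field of $\nu$ restricts to $-\nu(v_1)x\partial_x-\nu(v_2)y\partial_y$. Adding it to $\theta$ makes every $\gamma_e$ zero.

The $\theta_v$ now glue to a section of $\pi^*\cT$ away from codimension two, and hence on the Cohen--Macaulay scheme $V_0$. Since $\pi_*\cO=\cO$, this section comes from $H^0(\PP^3,\cT)$. It is therefore given by a tangent vector to $\HH$ with $l_1=l_2=0$.
\end{proof}

\section{Universality}\label{sec:universality}

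\noindent Assume that $d\geqslant4$ and $D_1\cap D_2\neq\emptyset$. In Section~\ref{sec:ambient} we construct a stack $\cX$, logarithmically \'etale over $X\times B$, and a scheme $U$ which is smooth over $\cX$. Sections~\ref{sec:subscheme}--\ref{sec:curve} produce a subscheme $Y\subseteq U_0$, a projective bundle $W\to U_0$, and a surface and curve $C\subseteq S\subseteq W$, such that
\[ \Iso_Z\sim\Def(Y\subseteq U_0)\sim\Def(W)\sim\Def(S)\sim\Def(C). \]
Section~\ref{sec:mainproof} identifies the last functor with a germ of $\Log(X|D)$.

\subsection{The ambient space}\label{sec:ambient} Put $\cB=\cE\times\cA\times\cA^{r-2}$, and let $\zeta$ be the coordinate on the middle factor. Map $\cB$ to $\cA^2\times\cA^{r-2}$ by $(\zeta x,\zeta y)$ and the identity, and define
\[ \cX=X\times_{\cA^r}\cB. \]
This stack is strict and smooth over $\cB$, and flat of relative dimension $d$ over $B$. It is the quotient of a scheme by a torus. Both $\cB$ and $\cA^r\times B$ are logarithmically \'etale over $B$, so $\cX$ is logarithmically \'etale over $X\times B$.

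For a scheme over $\cX_0$, the notation $\Def$ now refers to flat deformations \emph{together with a morphism to $\cX\times_B\Spec A$}. Deformations of a subscheme or sheaf include a deformation of the scheme on which it lives.

\begin{lemma}\label{lem:DM}
The Deligne--Mumford locus of $\cX_0$ has complement of codimension at least three.
\end{lemma}

\begin{proof}
The stabiliser of a point of $\cX_0$ is the kernel of the map from its stabiliser in $\cB$ to its stabiliser in $\cA^r$. This is trivial where $\zeta\neq0$. Where $\zeta=0$, it is finite unless the direction $(1,1)$ lies in the span of the corresponding cell. No edge has this direction, so the cell must be two-dimensional. Finite stabilisers are \'etale in characteristic zero.
\end{proof}

For $n\geqslant2$ let $Q_n$ be the blowup of $\PP^n$ in $n+2$ general points. Vector fields on $\PP^n$ are freely determined by their values at these points, so $H^*(Q_n,T_{Q_n})=0$.

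Choose a connected component $\Delta$ of $D_1\cap D_2$ and a point $q\in Q_2$. Let $X'$ be the blowup of $X\times Q_2$ along $\Delta\times\{q\}$, with exceptional divisor $E$. Let $D_1',D_2'$ be the strict transforms of $D_1\times Q_2$ and $D_2\times Q_2$, and form the expansion $X'[\Sigma]$ along them. Each fibre of $E\to\Delta$ is a $\PP^3$ which meets $D_1'$ and $D_2'$ in two planes. The preimage of a chosen fibre is therefore a copy of $V$ in $X'[\Sigma]$.

Fix a closed embedding $V\subseteq\PP^N\times B$ over $\Q$, with $N\geqslant4$, such that the hyperplane at infinity contains no component of $V_0$. Put
\[ U=X'[\Sigma]\times Q_N\times Q_3. \]
Since $D_i$ pulls back to $D_i'+E$ for $i=1,2$, we obtain a morphism $U\to\cX$ by taking $\zeta$ to be the equation of $E$.

\begin{lemma}\label{lem:ambient}\
\begin{enumerate}
\item The morphism $U\to\cX$ is smooth, and $H^*(U_0,\cO)=H^*(X,\cO)$.
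\item Moving the point $q$ gives an isomorphism $\widehat Q_2\cong\Def(U_0)$.
\item For each such deformation, the deformations of $V_0$ in $X'[\Sigma]_A$ are the preimages of the fibres of $E$ over the points of $\widehat\Delta(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We claim that $X'\to X\times_{\cA^2}\cA^3$ is smooth, with relative tangent bundle $T_{Q_2}(-E)$. This is clear away from $E$. Near $E$, take equations $x,y$ for $D_1,D_2$ and \'etale coordinates $\xi=(\xi_1,\xi_2)$ at $q$. The source and target are the $\Gm$-quotients of
\[ \{x=\zeta x',\ y=\zeta y',\ \xi=\zeta\xi',\ (x',y',\xi')\neq0\}\qquad\text{and}\qquad\{x=\zeta x',\ y=\zeta y'\}. \]
The morphism forgets $\xi'$, and $\partial_{\xi'}=\zeta\partial_\xi$. This proves the claim, and smoothness of $U\to\cX$ follows by base change. Blowing up, expanding and multiplying by $Q_n$ do not change the cohomology of $\cO$.

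(2) We have $T_{U/\cX}=T_{Q_2}(-E)\oplus T_{Q_N}\oplus T_{Q_3}$. On $U_0$ the last two summands have no cohomology, and the first has the cohomology of $T_{Q_2}\otimes\cI_{\Delta\times q}$ on $X\times Q_2$. Hence $H^0=0$ and $H^1\cong T_qQ_2$. The family obtained by moving $q$ is injective on tangent spaces. Indeed, the projection to $Q_2$ is determined by the deformation because $H^0(U_0,T_{Q_2})=0$, and $q$ is recovered as the image of $\{\zeta=0\}$. The family is thus bijective on tangent spaces. Its base is smooth and there are no infinitesimal automorphisms, so it is universal.

(3) The embedding of $V_0$ is regular, and its normal bundle is an extension of $\pi^*\cO(-1)$ by $\cO^{d-2}$. Its space of sections is the tangent space to $\Delta$, and we conclude in the same way.
\end{proof}

We trivialise the bundle $E$, with its two families of planes, near the chosen point of $\Delta\times Q_2$. This identifies each deformation in (3) with $V_t$.

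\subsection{A subscheme}\label{sec:subscheme} A \textbf{configuration} is a finite list of proper linear subspaces $\Lambda_j\subseteq\PP^N$, together with a list of incidences of the form ``the point $\Lambda_i$ lies on $\Lambda_j$''. Its deformations must preserve the listed incidences. Subspaces are allowed to coincide or meet in other ways, which makes the following form of Mn\"ev's theorem elementary.

\begin{lemma}\label{lem:staudt}
Let $M\subseteq(\A^N)^l\times\A^m$ be a closed subscheme over $\Q$ with a $\kk$-point, and write $p_1,\dots,p_l$ for the projections to $\A^N$. There is a configuration with deformation functor $\widehat{\mathrm{PGL}}_{N+1}\times\widehat M$, in which $\Lambda_i=g\cdot p_i$ for $i\leqslant l$, where $g$ is the element of the first factor.
\end{lemma}

\begin{proof}
Begin with the $p_i$ and the standard frame. Moving the frame accounts for $g$, so regard it as fixed. We may adjoin the span of independent points. We may also adjoin the transverse intersection of a line with a hyperplane, or of two lines in the plane of the first two axes. The new element is uniquely determined over every $A$, so these moves do not change the functor. Points at infinity allow us to draw parallels.

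Represent a scalar $c$ by the point $(c,0,\dots,0)$. Introduce the coordinates of $\A^m$ as free points on the first axis. To obtain a coordinate of $p_i$, intersect the main diagonal with the hyperplane through $p_i$ on which that coordinate is constant, and then project to the first axis.

In the plane of the first two axes, horizontal lines, vertical lines and the diagonal allow us to pass between scalars $a,b$ and the point $(a,b)$. Draw the line through $(0,c)$ parallel to the line joining $(0,0)$ and $(1,a)$. It meets the vertical line through $b$ at $(b,ab+c)$. All these moves are legitimate whatever the values of $a,b,c$. So we can construct every polynomial with coefficients in $\N$. Write the equations of $M$ as $f_1=f_2$ with $f_1,f_2$ of this kind, and require the point $f_1$ to lie on the vertical line through $f_2$.
\end{proof}

To turn incidences into a single subscheme we use a classical rigid singularity. A \textbf{junction} is the union, in a smooth variety, of two smooth germs of dimension at least two whose tangent spaces meet in zero.

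\begin{lemma}\label{lem:junction}
Embedded deformations of a junction are the same as pairs of deformations of its branches which have a common section through the junction point.
\end{lemma}

\begin{proof}
The complete local ring is $R=\kk[\![x_i,y_j]\!]/(x_iy_j)$, with at least two variables of each kind. Suppose that a homomorphism from the ideal to $R$ sends $x_iy_j$ to $f_{ij}$. The relations $x_{i'}f_{ij}=x_if_{i'j}$ and $y_{j'}f_{ij}=y_jf_{ij'}$ force $f_{ij}=x_if_j(x)+y_jg_i(y)$. So the homomorphism comes from a derivation, and $R$ is rigid. Every deformation is thus formally a product, and is a union of two flat branches meeting in a section. Conversely, two branches with a common section take this standard form in suitable coordinates over $A$, so their union is flat.
\end{proof}

\begin{proposition}\label{prop:subscheme}
There is a closed subscheme $Y\subseteq U_0$ of codimension at least three such that $\cO_Y$ has finite projective dimension and $\Def(Y\subseteq U_0)\sim\Iso_Z$.
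\end{proposition}

\begin{proof}
Let $\varphi\colon V_0\to\PP^N$ be the given embedding. Choose $\kappa$ such that $V$ is cut out by forms of degree $\kappa$ with coefficients in $\Q[P]$. As $V_0$ is reduced, we can choose distinct points $w_1,\dots,w_l$ in its open strata, with images in $\A^N$, such that
\begin{equation}\label{eq:points}
\text{no non-zero section of $\varphi^*\cO(\kappa)$ vanishes at all the $w_i$.}
\end{equation}
Apply Lemma~\ref{lem:staudt} to the affine $\Q$-scheme
\[ M=\{(p_1,\dots,p_l,b,a):(b,a)\in Z,\ p_i\in V_b\cap\A^N\} \]
at the point $(\varphi(w_1),\dots,\varphi(w_l),z)$. The centres of $Q_N\to\PP^N$ are general, so they avoid $\varphi(V_0)$ and the resulting subspaces $\Lambda_j$. In $X'[\Sigma]_0\times Q_N$ define
\[ Y_0=\text{the graph of }\varphi,\qquad Y_j=X'[\Sigma]_0\times\Lambda_j\quad(j\geqslant1). \]
For $1\leqslant i\leqslant l$ put $y_{0i}=(w_i,\varphi(w_i))$. For each listed incidence $\Lambda_i\in\Lambda_j$ put $y_{ij}=(w_{ij},\Lambda_i)$, with $w_{ij}$ general. In both cases $y_{ij}$ is a smooth point of $Y_i$, of $Y_j$ and of the ambient scheme. The points $y_{ij}$ are distinct.

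Choose general points $o_j\in\PP^3$ and, for each $y_{ij}$, a general plane $\Pi_{ij}$ through $o_i$ and $o_j$. Regard these as lying in $Q_3$, and put
\[ Y=\bigcup_j\,Y_j\times\{o_j\}\ \cup\ \bigcup_{ij}\,\{y_{ij}\}\times\Pi_{ij}\ \subseteq\ U_0. \]
The pieces meet only at the points $(y_{ij},o_i)$ and $(y_{ij},o_j)$. These are junctions in the smooth locus of $U_0$. Elsewhere $Y$ is regularly embedded. So $\cO_Y$ has finite projective dimension, and the codimension is at least three.

We now describe the deformations of the pieces. Each has $H^0(\cO)=\kk$, so a constant morphism out of it stays constant under deformation. The pieces therefore deform to products $Y_{j,A}\times\{o_{j,A}\}$ and $\{y_{ij,A}\}\times\Pi_{ij,A}$. For $j\geqslant1$, the scheme $Y_{j,A}$ is flat over $X'[\Sigma]_A$ and defines a morphism to a Grassmannian. This is again constant, so $Y_{j,A}=X'[\Sigma]_A\times\Lambda_{j,A}$. The scheme $Y_{0,A}$ projects isomorphically onto a deformation of $V_0$ in $X'[\Sigma]_A$. By Lemma~\ref{lem:ambient} it is the graph of a morphism $\varphi_A\colon V_t\to\PP^N$.

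By Lemma~\ref{lem:junction}, a deformation of $Y$ is a collection of such data satisfying
\[ y_{ij,A}\in Y_{i,A}\cap Y_{j,A},\qquad o_{i,A},o_{j,A}\in\Pi_{ij,A}. \]
In particular the $\Lambda_{j,A}$ form a deformation of the configuration. The points of $Q_2$ and $\Delta$, the $o_j$, the $\Pi_{ij}$ and the $w_{ij}$ are smooth parameters. So is $g$, once we replace $\varphi_A$ by $g^{-1}\varphi_A$. Forgetting these leaves the data
\[ (p_i,b,a)\in\widehat M(A),\qquad\varphi_A\colon V_t\to\PP^N,\qquad w_{i,A}\in V_t(A),\qquad\text{with }\varphi_A(w_{i,A})=p_i. \]
Each equation of $V_b$ pulls back to a section of $\varphi_A^*\cO(\kappa)$ vanishing at all the $w_{i,A}$. By \eqref{eq:points} and induction on the length of $A$, this section is zero. Hence $\varphi_A$ is a morphism $V_t\to V_b$. It is the identity on $V_0$, so it is an isomorphism by flatness. Conversely, given $(b,a,\varphi_A)\in\Iso_Z(A)$, the $w_{i,A}$ are arbitrary deformations of smooth points, and they determine the $p_i$. The remaining functor is therefore smooth over $\Iso_Z$.
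\end{proof}

\subsection{A projective bundle} We next replace $Y$ by a scheme which is smooth over $\cX_0$. Blowing up $Y$ would not achieve this, so we take syzygies. The family in Lemma~\ref{lem:ambient}(2) is projective. Hence $U_0$ has an ample line bundle $L$ which extends to all its deformations, and Lemma~\ref{lem:pic} applies to the powers of $L$.

We use repeatedly that, on a projective Cohen--Macaulay scheme of pure dimension $n$, a sufficiently negative twist of a vector bundle has no cohomology below degree $n$ \cite[Theorem~III.7.6]{Har}.

\begin{lemma}\label{lem:syzygy}
There is a non-zero vector bundle $\cF$ on $U_0$, whose determinant is a power of $L$, such that $\Def(\cF)\sim\Def(Y\subseteq U_0)$.
\end{lemma}

\begin{proof}
Consider an exact sequence of coherent sheaves
\begin{equation}\label{eq:syzygy}
0\to\cF'\to\cG\to\cF''\to0,\qquad\cG=\textstyle\bigoplus_iL^{-m_i},
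\end{equation}
with $H^1(L^{m_i-m_j})=0$ for $i\ne j$. Deformations of the summands are smooth over $\Def(U_0)$ and account for all of $\Ext^1(\cG,\cG)$. So $\Def(\cG)$ is smooth over $\Def(U_0)$. Let $F$ be the functor of flat deformations of the sequence.

If $\Ext^1(\cG,\cF'')=0$, then $F\to\Def(\cF'')$ is smooth: we lift $\cG$ arbitrarily, and then lift the surjection.

If $\Ext^2(\cF'',\cG)=0$, then $F\to\Def(\cF')$ is smooth. To see this, take a lift of $\cF'$ and any lift of $\cG$. The obstruction to lifting the inclusion lies in $\Ext^1(\cF',\cG)\otimes J$. The map $\Ext^1(\cG,\cG)\to\Ext^1(\cF',\cG)$ is surjective, so we can remove the obstruction by changing the lift of $\cG$. The lifted map is injective with flat cokernel.

Start with $0\to\cI_Y\to\cO\to\cO_Y\to0$. Here $F$ parametrises a deformation of $Y$ and one of the line bundle $\cO$, so it is smooth over $\Def(Y\subseteq U_0)$. Also $\Ext^2(\cO_Y,\cO)=0$, since $Y$ has codimension at least three in a Cohen--Macaulay scheme. Thus $\Def(\cI_Y)\sim\Def(Y\subseteq U_0)$.

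Any coherent sheaf $\cF''$ fits into a sequence \eqref{eq:syzygy} with all $m_i$ and $|m_i-m_j|$ as large as we like. Indeed, we can add sections one at a time in increasing degrees until they generate, and add more to give $\cF'$ positive rank. Both $\Ext$ groups above then vanish; for the second, resolve $\cF''$ by vector bundles and use $\dim U_0\geqslant3$. So $\Def(\cF')\sim\Def(\cF'')$. Iterating from $\cI_Y$, we reach a vector bundle $\cF$ after finitely many steps. Its determinant is a power of $L$ away from $Y$, and hence everywhere.
\end{proof}

\begin{proposition}\label{prop:bundle}
Let $p\colon W=\PP(\cF)\to U_0$ be the projective bundle. Then $\Def(\cF)\to\Def(W)$ is smooth.
\end{proposition}

\begin{proof}
Let $W_{A'}$ lift $\PP(\cF_A)$. Since $Rp_*\cO=\cO$, the sheaf $p_*\cO_{W_{A'}}$ defines a flat lift $U_{A'}$ of $U_A$, as in \cite{Wahl}. For the same reason, a line bundle on $W_{A'}$ descends to $U_{A'}$ if its restriction to $W$ descends. As $\cX$ is the quotient of a scheme by a torus, the morphism to $\cX$ descends too.

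Now $W_{A'}\to U_{A'}$ is a bundle of projective spaces. Lifting its transition functions to matrices which reduce to those of $\cF_A$ gives a class in $H^2(U_0,\cO)\otimes J$. This class is the obstruction to writing $W_{A'}=\PP(\cF_{A'})$ with $\cF_{A'}$ lifting $\cF_A$. Its product with the rank of $\cF$ is the obstruction to lifting $\det\cF_A$, which vanishes by Lemma~\ref{lem:pic}.
\end{proof}

\subsection{A surface and a curve}\label{sec:curve} Let $n=\dim W$. The scheme $W$ is smooth over $\cX_0$ and satisfies $H^*(W,\cO)=H^*(X,\cO)$. Its \textbf{strata} are the preimages of the points of $\cB_0$. A general complete intersection of very ample divisors meets these transversely, and so is again smooth over $\cB_0$.

For large $m$ the bundle $\omega_{W/U_0}^{-1}\otimes L^m$ is ample, and it extends to every deformation of $W$. Let $\cO(1)$ be a very ample power of it such that
\begin{equation}\label{eq:vanishing}
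\begin{aligned}
H^j(W,\cO(a))&=0&&\text{for }0<j<n,\ a\neq0,\\
H^j(W,T_{W/\cX_0}(a))&=0&&\text{for }j<n,\ a<0.
\end{aligned}
\end{equation}
Choose general divisors $H_i\in|\cO(2^i)|$ for $1\leqslant i\leqslant n-2$, and let $S$ be their intersection.

\begin{proposition}\label{prop:surface}
We have $\Def(S)\sim\Def(W)$. Moreover $\cO_S(1)$ extends to every deformation of $S$, and $H^1(X,\cO)\to H^1(S,\cO)$ is surjective.
\end{proposition}

\begin{proof}
We show that the three morphisms
\[ \Def(W)\leftarrow\Def(H_1,\dots,H_{n-2}\subseteq W)\to\Def(S\subseteq W)\to\Def(S) \]
are smooth. For the first, the line bundles lift by Lemma~\ref{lem:pic}, and their sections lift because $H^1(\cO(2^i))=0$.

For the second, we work relative to $\Def(W)$. It suffices that $H^0(\cO_{H_i}(2^i))\to H^0(\cO_S(2^i))$ be surjective for each $i$. Let $a$ be the sum of the degrees of $j$ of the other divisors, where $1\leqslant j\leqslant n-3$. By the Koszul resolution on $H_i$, we need $H^j(\cO_{H_i}(2^i-a))=0$. Since $a\neq2^i$, this follows from the vanishing of $H^j(W,\cO(2^i-a))$ and $H^{j+1}(W,\cO(-a))$.

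For the third, suppose we are given $S_A\subseteq W_A$ and a lift $S_{A'}$. As $W$ is smooth over $\cX_0$, each affine open in $W_A$ has a lift over $\cX$, unique up to isomorphism \cite{Ols06}, and the embedding of $S_A$ extends to it. Any two such local solutions are isomorphic, because sections of $T_{W/\cX_0}|_S$ extend over affine opens. Their automorphisms form the sheaf $T_{W/\cX_0}\otimes\cI_S\otimes J$. The obstruction to gluing lies in $H^2$ of this sheaf. This group vanishes by \eqref{eq:vanishing} and the Koszul resolution of $\cI_S$, which has $n-2$ terms.

In particular every deformation of $S$ lies in one of $W$, so $\cO_S(1)$ extends. The same resolution gives $H^1(\cI_S)=H^2(\cI_S)=0$. This proves the last claim, and shows that $S$ is connected.
\end{proof}

\begin{lemma}\label{lem:unramified}
The surface $S$ maps to the Deligne--Mumford locus of $\cX_0$, and the morphism is unramified.
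\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:DM}, since $S$ avoids any given closed subset of codimension three. Let $w\in W$ lie over the Deligne--Mumford locus. The tangent space to the fibre of $W\to\cX_0$ is a subspace $K_w\subseteq T_wW$ of dimension $n-d$. The surface is ramified at $w$ if and only if its $n-2$ equations vanish at $w$ and their differential $K_w\to\kk^{n-2}$ is not injective. By very ampleness, this condition on the equations has codimension $(n-2)+(d-1)$. As $d\geqslant4$, this exceeds $n$. So general equations satisfy it at no point.
\end{proof}

The morphism $S\to\cX_0$ is also a local complete intersection. It is therefore \'etale locally a regular embedding, and has a normal bundle $\cN$. Let $C\in|\cO_S(m)|$ be general, with $m$ so large that
\[ H^1(\cO_S(m))=H^1(\cO_S(-m))=H^1(\cN(-m))=0. \]

\begin{proposition}\label{prop:curve}
We have $\Def(C)\sim\Def(S)$.
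\end{proposition}

\begin{proof}
The morphism $\Def(C\subseteq S)\to\Def(S)$ is smooth, by Lemma~\ref{lem:pic} and the vanishing of $H^1(\cO_S(m))$. For $\Def(C\subseteq S)\to\Def(C)$, suppose we are given $C_A\subseteq S_A$ and a lift $C_{A'}$. \'Etale locally these are closed subschemes of a chart of $\cX\times_B\Spec A'$. Lift a regular sequence defining $S_A$ to the ideal of $C_{A'}$. This gives a flat local lift of $S_A$ containing $C_{A'}$. Such lifts have no infinitesimal automorphisms over $\cX$, and form a torsor under $\cN(-C)\otimes J$. Since $H^1(\cN(-C))=0$, there is a global one.
\end{proof}

\subsection{The logarithmic map}\label{sec:mainproof} We can now prove the main result.

\begin{theorem}[Theorem~\ref{thm:A}]\label{thm:main}
If $\dim X\geqslant4$ and $D$ is singular, then $\Log(X|D)$ satisfies logarithmic Murphy's law.
\end{theorem}

\begin{proof}
Given $(Z,z)$, construct $C$ as above. It is connected and smooth over $\cB_0$, and it meets only strata of codimension at most one. By \eqref{eq:charts}, pulling back the logarithmic structure of $\cB$ makes it a logarithmic curve over $(\Spec\kk,P)$. After ordering the markings, composition with $\cX\to X$ gives a logarithmic map $f\colon C\to(X|D)$.

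\emph{The map is stable.} By Bertini's theorem, each component of $W$ contains exactly one component of $C$. Each component of $W$ maps onto $X$, $D_1$, $D_2$ or a component of $D_1\cap D_2$. These have positive dimension, so a complete intersection of ample divisors is not contracted.

\emph{The map is basic.} Take one copy of $\Gamma$ for each component of $D_1\cap D_2$, and glue the copies along the two axes. This graph records the components and double loci of $W$. The dual graph of $C$ is obtained from it by replacing each edge $e$ by at least one parallel edge. These edges have length $\ell_e$ and slope $m_{\vec e}$, and the vertex $v$ has position $v$. The other boundary divisors contribute only legs.

Let $\tau$ be the type of $f$, and consider an integer solution of \eqref{eq:continuity}. Parallel edges have equal lengths, since their slope is non-zero. On each copy of $\Gamma$, Lemma~\ref{lem:cycles} shows that the lengths are $\nu(\ell_e)$ for a unique $\nu\in\Hom(P^\gp,\Z)$. The edges on the axes determine $\nu$, so it is the same for all copies. The vertex at the origin has position zero, so the lengths determine all positions. Therefore the natural map $P_\tau^\gp\to P^\gp$ is an isomorphism. It sends $P_\tau$ into $P$, and the image contains all irreducible elements. So $P_\tau=P$, and $f$ defines a strict morphism $(\Spec\kk,P)\to\Log(X|D)$.

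\emph{Its deformations are those of $C$ over $\cX$.} A flat deformation of $C$ over $\cX$ is smooth over $\cB\times_B\Spec A$. It is thus a logarithmic curve, and gives a deformation of $f$. Conversely, $\cX\to X\times B$ is logarithmically \'etale, so each deformation of $f$ lifts uniquely to $\cX$; compare \cite{AW}. The lift is strict because it is strict on the central fibre. These constructions are inverse, so $\Def(\Log(X|D))\cong\Def(C)$.

Propositions~\ref{prop:remember} and~\ref{prop:subscheme}, Lemma~\ref{lem:syzygy}, and Propositions~\ref{prop:bundle}, \ref{prop:surface} and~\ref{prop:curve} give $\Def(Z)\sim\Def(C)$. We conclude by Lemma~\ref{lem:formal}.
\end{proof}

\subsection{Consequences}\label{sec:consequences} Each part of Corollary~\ref{cor:B} comes from a choice of $Z$.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For (1), give the chosen scheme the logarithmic structure with chart sending $P\setminus0$ to zero. For (2), take $\Spec\Q[P]$ with its toric logarithmic structure. For (3), take affine space with the chart sending $1\in\N$ to the equation of the hypersurface.

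For (4), restrict the toric logarithmic structure to $Z$. A smoothing of $f$ is an arc in $\Log(X|D)$, centred at $f$, along which the logarithmic structure is generically trivial. Its tropicalisation is the homomorphism $P\to\N$ given by the orders of vanishing of $\alpha$. Arcs lift along smooth morphisms, so the set of these homomorphisms depends only on the logarithmic singularity.
\end{proof}

\section{Boundedness}

\noindent We finish by showing that neither the singularity of $D$ nor the unbounded genus can be dispensed with. Both obstructions are visible in the monoid, and hold in every dimension.

\subsection{Smooth boundary} The first is due to Corrigan, Nabijou and Simms.

\begin{proposition}\label{prop:smooth}
If $D$ is smooth or empty, then $\Log(X|D)$ does not satisfy logarithmic Murphy's law.
\end{proposition}

\begin{proof}
The divisor gives a strict morphism $X\to\cA$. So each characteristic monoid of $\Log(X|D)$ is the tropical monoid of a representable type of map to $\R_+$. By \cite[Theorem~D]{CNS}, the monoid of lattice points in the cone over a lattice $7$-gon is not of this form.
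\end{proof}

\subsection{Bounded genus} For $\rho\geqslant3$, let $P_\rho$ be a toric monoid of rank $\rho$ with $4\rho$ extremal rays, any $\rho$ of which are linearly independent. Cones over cyclic polytopes give examples.

\begin{proposition}\label{prop:genus}
If $P_\rho$ is the tropical monoid of a stable logarithmic map of genus $g$ to $(X|D)$, then $\rho\leqslant r(g+1)$. In particular, maps of bounded genus to a fixed pair never satisfy logarithmic Murphy's law.
\end{proposition}

\begin{proof}
Each extremal ray contains one of the generators of Section~\ref{sec:logmaps}. Mark one on each ray. Attach each position generator to its vertex, and each edge to one of its endpoints. Choose a spanning tree and a centroid $c$, so that each component of the tree minus $c$ carries at most $2\rho$ marks.

Divide the generators into pieces. Each such component gives one piece, consisting of everything attached to it and the tree edge joining it to $c$. Each remaining generator is a piece by itself. A piece has at most $2\rho+1$ marks, so we can group the pieces into two sides with at least $\rho$ marks each. A vertex involved in both sides is either $c$ or the second endpoint of an edge outside the tree. There are at most $g+1$ such vertices.

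The rational solutions of \eqref{eq:continuity} form a space of dimension $\rho$. If $\rho>r(g+1)$, some non-zero solution places all the shared vertices at zero. It is then a sum of two solutions, each vanishing on one side. Each summand kills $\rho$ independent elements of $P_\rho^\gp$, so both are zero. This is a contradiction.
\end{proof}

\end{document}
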